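\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[letterpaper,margin=1.08in,headheight=14pt]{geometry}
\usepackage{enumitem}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!40!black,citecolor=blue!40!black,urlcolor=blue!45!black]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Col}{Col}
\newcommand{\uU}{\mathfrak u}
\newcommand{\rR}{\mathfrak r}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\res}{\mathbin{\upharpoonright}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=3em,itemsep=3pt}
\title[Values of the ultrafilter number]{The possible values of the ultrafilter number at $\aleph_\omega$}
\author{Claude}
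\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Wu proved that $\uU(\aleph_\omega)=2^{\aleph_\omega}=\aleph_{\omega+2}$ is consistent with $\aleph_\omega$ being strong limit. We show, from a supercompact cardinal, that $\rR(\aleph_\omega)\le\uU(\aleph_\omega)\le2^{\aleph_\omega}$ can be any three successor cardinals between $\aleph_\omega$ and $\aleph_{\omega_1}$, with $\aleph_\omega$ strong limit. In particular the reaping and ultrafilter numbers can differ, which answers a question of Garti, Gitik and Shelah. At larger strong limit singular cardinals, of any cofinality, $\uU(\kappa)\le2^\kappa$ can be any two regular cardinals above $\kappa$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\kappa$ be an infinite cardinal. The \emph{character} $\chi(D)$ of an ultrafilter $D$ on $\kappa$ is the least size of a \emph{base}, that is, a family $\Bcal\subseteq D$ such that each member of $D$ includes a member of $\Bcal$. Allowing the inclusion to fail on a set of size less than $\kappa$ gives $\chi^*(D)$. The ultrafilter numbers $\uU(\kappa)$ and $\uU^*(\kappa)$ are the minima of $\chi(D)$ and $\chi^*(D)$ over the \emph{uniform} ultrafilters, those whose members all have size $\kappa$. A set $Y$ \emph{splits} an infinite set $B$ if $|B\cap Y|=|B\setminus Y|=|B|$, and the \emph{reaping number} $\rR(\kappa)$ is the least size of a family in $[\kappa]^\kappa$ whose members are not all split by one set. We always have
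\[
\kappa^+\le\rR(\kappa)\le\uU^*(\kappa)\le\uU(\kappa)\le2^\kappa .
\]

For strong limit singular $\kappa$, the consistency of $\uU(\kappa)=\kappa^+<2^\kappa$ is due to Garti and Shelah \cite{GS}. It was brought down to $\aleph_\omega$ by Garti, Gitik and Shelah \cite{GGS} and to $\aleph_{\omega_1}$ by Benhamou and Jirattikansakul \cite{BJ}. Individual ultrafilters with prescribed characters were constructed in \cite{GMS,CM}. Making \emph{all} characters large is a different problem. Gitik \cite{Gitik} did this for the so-called strongly uniform ultrafilters, in a model where $\aleph_\omega$ is strong limit and $2^{\aleph_\omega}=\aleph_{\omega+2}$, and Wu \cite{Wu} recently proved that $\uU^*(\aleph_\omega)=\aleph_{\omega+2}$ holds there.

This raises the question of which values are possible. To our knowledge no value above $\kappa^{++}$, no value strictly between $\kappa^+$ and $2^\kappa$, and no value above $\kappa^+$ at uncountable cofinality had been obtained for strong limit singular $\kappa$. It was also asked in \cite[Question 3.7]{GGS} whether $\rR(\kappa)<\uU(\kappa)$ is consistent for such $\kappa$. We shall prove the following.

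\begin{theorem}\label{thm:main}
Assume $\mathsf{GCH}$, let $\kappa$ be supercompact, and let $\mu\le\nu\le\lambda$ be regular cardinals above $\kappa$. There is a forcing extension preserving all cardinals $\ge\kappa$ in which $\kappa$ is a strong limit of cofinality $\omega$ and
\[
\rR(\kappa)=\mu,\qquad\uU^*(\kappa)=\uU(\kappa)=\nu,\qquad2^\kappa=\lambda .
\]
If $\lambda<\kappa^{+\omega_1}$, we can moreover have $\kappa=\aleph_\omega$.
\end{theorem}

\begin{theorem}\label{thm:unc}
Assume $\mathsf{GCH}$, let $\kappa$ be supercompact, and let $\delta<\kappa<\nu\le\lambda$ be regular and uncountable. There is a forcing extension preserving all cardinals $\ge\kappa$ in which $\kappa$ is a strong limit of cofinality $\delta$, $\rR(\kappa)=\kappa^+$, $\uU^*(\kappa)=\uU(\kappa)=\nu$ and $2^\kappa=\lambda$.
\end{theorem}

Thus for all $\omega\le\alpha\le\beta\le\gamma<\omega_1$ we can force that $\aleph_\omega$ is strong limit and
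\[
\rR(\aleph_\omega)=\aleph_{\alpha+1},\qquad\uU(\aleph_\omega)=\aleph_{\beta+1},\qquad2^{\aleph_\omega}=\aleph_{\gamma+1}.
\]
These are \emph{all} the possibilities for the pair $(\uU(\aleph_\omega),2^{\aleph_\omega})$ below $\aleph_{\omega_1}$, since both cardinals have uncountable cofinality; for $\uU$ this is a result of Brendle and Shelah, see \cite[Theorem 2.1]{Usuba}. Whether a strong limit $\aleph_\omega$ can have power above $\aleph_{\omega_1}$ is a well-known open problem. Our large cardinal hypothesis is stronger than the one in \cite{Gitik,Wu}, and we do not know whether $\rR(\aleph_\omega)$ can be a limit cardinal when $\aleph_\omega$ is strong limit.

The proofs use two $\mathsf{ZFC}$ facts, a normal measure with a prescribed ultrapower, and a computation in the associated Prikry-type extensions. The second fact is a version of the two lemmas of \cite{Wu} for an arbitrary singular cardinal.

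\begin{lemma}\label{lem:star}
Every uniform ultrafilter $D$ on $\kappa$ satisfies $\chi^*(D)=\chi(D)$. Hence $\uU^*(\kappa)=\uU(\kappa)$.
\end{lemma}

\begin{lemma}\label{lem:criterion}
Let $\delta=\cf(\kappa)<\kappa<\nu$, and let $\langle\tau_i:i<\delta\rangle$ be a continuous increasing sequence of infinite cardinals with limit $\kappa$. Call $B\subseteq\kappa$ \emph{thick} if $|B\cap[\tau_i,\tau_{i+1})|>\tau_i$ for unboundedly many $i$. Suppose that
\begin{enumerate}
\item any family of fewer than $\nu$ thick sets is split by a single set;
\item there are regular cardinals $\sigma_i>\sup_{l<i}\sigma_l$, for $i<\delta$, with limit $\kappa$, such that any fewer than $\nu$ members of $\prod_{i<\delta}\sigma_i$ are eventually dominated by a single member.
\end{enumerate}
Then $\uU(\kappa)\ge\nu$.
\end{lemma}

The other lemmas concern the following model. In $V_0$, let $\kappa$ be supercompact and indestructible under $\kappa$-directed closed forcing, let $\mathsf{GCH}$ hold from $\kappa$ on, and let $\kappa<\mu\le\nu\le\lambda$ be regular. Let $\mathbb A$ be the Cohen poset of partial functions from $\lambda\times\kappa$ to $V_\kappa$ of size less than $\kappa$, let $g$ be the generic function, and put $V=V_0[g]$. In $V$ the cardinal $\kappa$ is supercompact, $2^\kappa=\lambda^{<\lambda}=\lambda$, and $\mathsf{GCH}$ holds from $\lambda$ on. Rank initial segments such as $V_\kappa$ and $V_\rho$ are always those of $V$. We call a set \emph{homogeneous} for a family $\Acal$ if it is included in or disjoint from each member of $\Acal$.

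Suppose $j:V\to N$ is elementary with critical point $\kappa$, $j(\kappa)>\lambda^{+5}$, and $N$ is closed under $\lambda^{+5}$-sequences. The \emph{measure} of $j$ is $U=\{A\subseteq\kappa:\kappa\in j(A)\}$, and its \emph{hull} is
\[
H=\{j(f)(\kappa)\mid f:\kappa\to V_\kappa\}\prec j(V_\kappa).
\]
We say that $f$ \emph{represents} $j(f)(\kappa)$; this identifies $H$ with the ultrapower of $V_\kappa$ by $U$. Call $j$ \emph{suitable} if the following hold.
\begin{enumerate}[label=(H\arabic*)]
\item $\lambda+1\subseteq H$, and $H$ is closed under sequences of length less than $\mu$. In particular, members of $H$ of size at most $\lambda$ are subsets of $H$.
\item Every subset of $H$ of size less than $\nu$ is included in a member of $H$ of size $\lambda^{++}$.
\item There are a sequence $\langle b_\xi:\xi<\mu\rangle$ and a $\subseteq$-decreasing sequence $\langle a_\eta:\eta<\nu\rangle$ of members of $H$, all of them subsets of $\lambda^{+4}$ of size at least $\lambda$, with this property: if $\Acal\in H$ is a family of at most $\lambda$ subsets of $\lambda^{+4}$, then $b_\xi$ and $a_\eta$ are homogeneous for $\Acal$ for all large $\xi$ and $\eta$.
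\item There is a descending sequence of members of $H\cap\Col(\lambda^{+5},{<}j(\kappa))$ which generates a filter meeting every maximal antichain of this collapse that belongs to $H$.
\end{enumerate}

\begin{lemma}\label{lem:hull}
In $V$, every set of hereditary size at most $\lambda$ belongs to the hull of a suitable embedding.
\end{lemma}

Now let $\delta<\kappa$ be regular, and in $V$ let $\langle j_i:i<\delta\rangle$ be suitable embeddings, with hulls $H_i$ and measures $U_i$. Fix in $V$ a representing function for each member of each $H_i$. Let $W$ be a generic extension of $V$ containing a continuous increasing sequence $\vec\rho=\langle\rho_i:i<\delta\rangle$ cofinal in $\kappa$. For $y\in H_i$, write $y^{(i)}$ for the value at $\rho_i$ of the function representing $y$. Put $\lambda_i=\lambda^{(i)}$; successors of $\rho_i$ and $\lambda_i$ are computed in $V$. Call $W$ \emph{good} if the following hold.
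\begin{enumerate}[label=(W\arabic*)]
\item In $W$, $\kappa$ is a strong limit of cofinality $\delta$ and $2^\kappa=\lambda$. For every cardinal $\theta\ge\kappa$ of $V$, the range of any function $\theta\to V$ in $W$ is covered by a set that has size $\theta$ in $V$.
\item If $\langle A_i:i<\delta\rangle\in V$ and $A_i\in U_i$, then $\rho_i\in A_i$ for all large $i$.
\item If $\langle x_i:i<\delta\rangle\in W$ and $x_i\in V_\kappa$, then there are a function $d\in V$ and finite sets $u_i\subseteq\delta$ such that $x_i=d(i,\vec\rho\res u_i)$ for all $i$.
\item For all large $i$, $\rho_i$ and $\rho_i^+$ are cardinals in $W$, $\rho_{i+1}$ is regular in $W$, and every function $\lambda_i^{+4}\to\rho_{i+1}$ in $W$ lies in an intermediate extension of $V$ by a poset of size at most $\lambda_i$.
\item For all large $i$, every subset of $\lambda_i$ of size greater than $\rho_i$ in $W$ has a subset in $V$ of order type $\rho_i$.
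\end{enumerate}
Call $W$ \emph{very good} if in addition $\delta=\omega$, the $j_i$ are all equal, and (W5) holds with ``bounded subset of $\kappa$'' in place of ``subset of $\lambda_i$''.

\begin{lemma}\label{lem:good}
In a good extension, $\rR(\kappa)\le\mu$ and $\uU(\kappa)=\nu$.
\end{lemma}

\begin{lemma}\label{lem:verygood}
In a very good extension, $\rR(\kappa)\ge\mu$.
\end{lemma}

\begin{lemma}\label{lem:prikry}
There is a very good extension. If $\lambda<\kappa^{+\omega_1}$, there is one in which $\kappa=\aleph_\omega$.
\end{lemma}

\begin{lemma}\label{lem:magidor}
For every regular uncountable $\delta<\kappa$ there is a good extension with $\cf(\kappa)=\delta$.
\end{lemma}

The theorems follow quickly from these lemmas. Laver's preparation \cite{Laver}, started above $\omega_1$ and $\delta$, is a $\kappa$-c.c.\ forcing of size $\kappa$ that produces $V_0$. Pass to $V$, and then to the extension given by Lemma~\ref{lem:prikry}; cardinals $\ge\kappa$ are preserved by (W1). Lemmas~\ref{lem:star}, \ref{lem:good} and~\ref{lem:verygood} now give Theorem~\ref{thm:main}. For Theorem~\ref{thm:unc}, take $\mu=\kappa^+$ and apply Lemmas~\ref{lem:star} and~\ref{lem:good} in the extension given by Lemma~\ref{lem:magidor}.

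We now prove the lemmas in order. The terms $\theta$-closed and $\theta$-distributive refer to sequences of length less than $\theta$. We often use Easton's lemma: for regular $\theta$, a $\theta$-closed poset is $\theta$-distributive in any $\theta$-c.c.\ extension.

\begin{proof}[Proof of Lemma~\ref{lem:star}]
Let $\Bcal$ witness $\chi^*(D)$. No set splits all its members, so $|\Bcal|>\kappa$. For each cardinal $\theta<\kappa$, take a maximal family of pairwise disjoint subsets of $\kappa$ of size at most $\theta$, each of which meets every member of $\Bcal$. If this family had size $\kappa$, we could divide it into two halves of size $\kappa$, and the union of one half would split all members of $\Bcal$. So the union $S_\theta$ of the family has size less than $\kappa$.

Given $A\in D$, choose $B\in\Bcal$ with $\theta=|B\setminus A|<\kappa$. By maximality some $B'\in\Bcal$ misses $(B\setminus A)\setminus S_\theta$, and then $(B\cap B')\setminus S_\theta\subseteq A$. Hence the sets $(B\cap B')\setminus S_\theta$ form a base of size at most $|\Bcal|$.
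\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:criterion}]
The argument is Wu's \cite{Wu}, with minor changes; he relates its two halves to work of Kanamori and of Solomon. Suppose $D$ is uniform and $\chi(D)<\nu$. Any uniform image $D'=f_*D$ on $\kappa$ also has character less than $\nu$, so by (i) it contains a set $A$ that is not thick. After removing a bounded set, we have $A\cap\tau_0=\emptyset$ and $|A\cap[\tau_i,\tau_{i+1})|\le\tau_i$ for all $i$. Let $e_{D'}:\kappa\to\kappa$ map each $A\cap[\tau_i,\tau_{i+1})$ injectively into $\tau_i$ and fix the points outside $A$. It is regressive on $A$, and its fibers have size at most $\delta$.

Define $f_\xi:\kappa\to\kappa$ for $\xi<\kappa$ by $f_0=\mathrm{id}$ and $f_{\xi+1}=e_{(f_\xi)_*D}\circ f_\xi$, taking pointwise minima at limits. For each $x$, the set $r(x)=\{\xi:f_{\xi+1}(x)<f_\xi(x)\}$ is finite. Given $f_\xi(x)$ and $r(x)\cap\xi$, there are at most $\delta$ possibilities for $x$. So the fibers of $f_\xi$ have size at most $|\xi|+\delta$, the ultrafilter $(f_\xi)_*D$ is uniform, and the recursion can continue. By construction $\{x:\xi\in r(x)\}\in D$ for every $\xi<\kappa$.

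Let $\Bcal$ be a base of $D$ of size less than $\nu$. For $B\in\Bcal$ and $\xi<\kappa$, pick $x^B_\xi\in B$ with $\xi\in r(x^B_\xi)$. Choose $h_B(l)<\sigma_l$ such that $r(x^B_\xi)\cap\sigma_l\subseteq h_B(l)$ for all $\xi<\sup_{i<l}\sigma_i$. By (ii), some $h\in\prod_i\sigma_i$ eventually dominates every $h_B$. For fixed $B$ and all large $i$, the set $\{l:h(l)\in r(x^B_{h(i)})\}$ has maximum $i$. Therefore every $B\in\Bcal$ meets both
\[
\{x:\{l:h(l)\in r(x)\}\text{ has a maximum, which is an even ordinal}\}
\]
and its complement, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hull}]
We control the hull by changing the values at $\kappa$ of the images of the Cohen functions, a device that goes back to Woodin and was used by Gitik and Sharon \cite{GSh}. Fix an embedding $\bar\jmath:V\to N$ witnessing that $\kappa$ is $\lambda^{+5}$-supercompact, and put $Q=\bar\jmath(V_\kappa)$. Then $N=N_0[\bar\jmath(g)]$, where $\bar\jmath\res V_0:V_0\to N_0$ is elementary.

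For $\pi:\lambda\to Q$, obtain $g^\pi$ from $\bar\jmath(g)$ by changing the value at $(\bar\jmath(\alpha),\kappa)$ to $\pi(\alpha)$ for each $\alpha<\lambda$. By the closure of $N$, the old values and the new values each form a condition in $\bar\jmath(\mathbb A)$. So $g^\pi$ is generic over $N_0$ and $N_0[g^\pi]=N$. For $p\in\mathbb A$ the domain of $\bar\jmath(p)$ is included in $\bar\jmath[\lambda]\times\kappa$, so $\bar\jmath\res V_0$ lifts to an embedding $j^\pi:V\to N$ with $j^\pi(g)=g^\pi$. The hull of $j^\pi$ includes the range of $\pi$. By the $\kappa^+$-c.c., each $f:\kappa\to V_\kappa$ has a name that uses only coordinates in $s_f\times\kappa$ for some $s_f\in[\lambda]^\kappa\cap V_0$. Hence there is a function $\Phi$ such that
\[
j^\pi(f)(\kappa)=\Phi(f,\pi\res s_f)\qquad\text{for all $f$ and $\pi$.}
\]

Let $z$ be the given set. Take a large regular $\vartheta$, and equip $(\mathcal H(\vartheta),\in)$ with a well-ordering and constants for $\kappa,\mu,\nu,\lambda,Q,\Phi,z$. Choose the following elementary submodels.
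\begin{enumerate}
\item A model $Z\supseteq\lambda^{+3}$ of size $\lambda^{+3}$, closed under $\lambda^{++}$-sequences.
\item An increasing chain $\langle P_\eta:\eta<\nu\rangle$ of models of size $\lambda^{++}$, with $\lambda^{++}\cup\{Z\}\subseteq P_0$ and $\langle P_\zeta:\zeta\le\eta\rangle\in P_{\eta+1}$. Let $P$ be its union.
\item An increasing chain $\langle R_\xi:\xi<\mu\rangle$ of models of size $\lambda$, with $\lambda\cup\{Z,\langle P_\eta:\eta<\nu\rangle\}\subseteq R_0$ and $R_\xi\in R_{\xi+1}$. Let $R$ be its union.
\end{enumerate}
Since $\lambda^{<\mu}=\lambda$ and $(\lambda^{++})^{<\mu}=\lambda^{++}$, we have ${}^{<\mu}R_\xi\subseteq R_{\xi+1}$ and ${}^{<\mu}P_\eta\subseteq P_{\eta+1}$. So $X=Z\cap P\cap R$ is an elementary submodel of size $\lambda$ that includes $\lambda+1$ and is closed under sequences of length less than $\mu$. Let $\pi$ map $\lambda$ onto $X\cap Q$. Every $f:\kappa\to V_\kappa$ belongs to $X$ because $2^\kappa=\lambda$, and $\pi\res s_f\in X$ by closure. It follows that the hull of $j=j^\pi$ is exactly $H=X\cap Q$. This gives (H1) and $z\in H$.

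Put $E_\eta=Z\cap P_\eta\cap Q$. The sequence $\langle E_\zeta:\zeta\le\eta\rangle$ belongs to $Z$ by closure, and to $P$ and $R$ by definability. Also $E_\eta\in Q$ by the closure of $N$. Thus $E_\eta\in H$, and (H2) follows because $H\subseteq\bigcup_{\eta<\nu}E_\eta$. For (H4), let $d_\eta$ be the least condition of the collapse that extends all $d_\zeta$ for $\zeta<\eta$, and extends a member of each maximal antichain in $E_\eta$. It exists as the collapse is $\lambda^{+5}$-closed, and it belongs to $H$ as it is definable from $\langle E_\zeta:\zeta\le\eta\rangle$.

For (H3), note that the subsets of $\lambda^{+4}$ in $R_\xi$ cut $\lambda^{++}$ into at most $2^\lambda=\lambda^+$ pieces. So there is $b_\xi\in[\lambda^{++}]^\lambda\cap R_{\xi+1}$ homogeneous for them. As $[\lambda^{++}]^\lambda$ has size $\lambda^{++}$, it is included in $Z\cap P$, and hence $b_\xi\in H$. Next let $\varepsilon=\sup(Z\cap\lambda^{+4})$ and
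\[
a_\eta=\bigcap\{A\in Z\cap P_\eta:\varepsilon\in A\subseteq\lambda^{+4}\}.
\]
Again $a_\eta$ belongs to $Z$ by closure and to $P\cap R$ by definability. It is unbounded in $\lambda^{+4}$ because $\varepsilon\in a_\eta\in Z$, and it is homogeneous for the subsets of $\lambda^{+4}$ in $Z\cap P_\eta$. Finally, a family $\Acal\in H$ of size at most $\lambda$ is included in $R_\xi$ and in $Z\cap P_\eta$ for all large $\xi$ and $\eta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
The plan is to transfer properties of the hulls to the intervals $[\rho_i,\rho_{i+1})$. By (W2), $\rho_i$ is inaccessible in $V$ for large $i$. Also by (W2), if $\langle y_i:i<\delta\rangle\in V$ and $y_i\in H_i$, then $y_i^{(i)}\in V_{\rho_{i+1}}$ for large $i$. In particular $\rho_i^+\le\lambda_i<\rho_{i+1}$ for large $i$. Call $\vec x=\langle x_i:i<\delta\rangle\in W$ \emph{admissible} if $x_i\in V_{\rho_{i+1}}$ for all $i$.

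\begin{claim}\label{cl:rep}
If $\vec x$ is admissible, there are $F:V_\kappa\times\kappa\to V_\kappa$ in $V$ and finite sets $u_i\subseteq\delta$ such that $x_i=F(t_i,\rho_i)$ for all large $i$, where $t_i=(i,u_i,\vec\rho\res(u_i\cap i))$.
\end{claim}

Take $d$ and $u_i$ from (W3). In $V$, fix $i$, a finite $u\subseteq\delta$ and $s:u\cap(i+1)\to\kappa$. Let $l_1<\dots<l_k$ list $u\setminus(i+1)$. Color an increasing tuple $(\sigma_1,\dots,\sigma_k)$ by $d(i,s\cup\{(l_m,\sigma_m):1\le m\le k\})$ if this is defined and lies in $V_{\sigma_1}$, and by $\emptyset$ otherwise; when $k=0$, read $V_\kappa$ for $V_{\sigma_1}$. By Rowbottom's argument, the color is constant on the increasing tuples from a product of sets $A^{i,u,s}_{l_m}\in U_{l_m}$: remove the variables $\sigma_k,\dots,\sigma_2$ in turn by $\kappa$-completeness and diagonal intersection, and then $\sigma_1$ by normality. For each $l$, let $A_l\in U_l$ be the diagonal intersection of the sets $A_l^{i,u,s}$. For large $i$ we have $\rho_l\in A_l$ for all $l>i$. Then $x_i$ is the constant color attached to $(i,u_i,\vec\rho\res(u_i\cap(i+1)))$, which proves the claim.

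\begin{claim}\label{cl:transfer}
Let $\theta\ge\kappa$, and let $\mathcal X\in W$ be a set of at most $\theta$ admissible sequences. There is $\langle T_i:i<\delta\rangle\in V$, with $T_i\subseteq H_i$ and $|T_i|\le\theta$, that has the following property. Suppose $\langle y_i:i<\delta\rangle\in V$, $y_i\in H_i$, and $j_i(V_\kappa)\models\varphi(z,y_i,\kappa,\lambda)$ for all $i$ and all $z\in T_i$. Then for each $\vec x\in\mathcal X$ we have $V_\kappa\models\varphi(x_i,y_i^{(i)},\rho_i,\lambda_i)$ for all large $i$.
\end{claim}

By (W1), the functions given by Claim~\ref{cl:rep} for the members of $\mathcal X$ lie in a family $\mathcal G\in V$ of at most $\theta$ such functions. Put $T_i=\{j_i(F)(t,\kappa):F\in\mathcal G,\ t\in V_\kappa\}$. Let $f_i$ and $\ell_i$ represent $y_i$ and $\lambda$. For $F\in\mathcal G$, normality shows that $U_i$ contains the set of $\rho$ such that $V_\kappa\models\varphi(F(t,\rho),f_i(\rho),\rho,\ell_i(\rho))$ for all $t\in V_\rho$. The claim follows from (W2), since $t_i\in V_{\rho_i}$ for large $i$.

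We shall also use a simple observation:
\begin{enumerate}[label=$(*)$]
\item a set of ordinals added by a poset of size $\theta$ is the union of a subfamily of a ground model family of at most $\theta$ sets.
\end{enumerate}
Indeed, for a name $\dot B$ one takes the sets $\{\alpha:p\Vdash\alpha\in\dot B\}$.

\smallskip
\emph{The upper bounds.} Let $b_{i,\xi}$ and $a_{i,\eta}$ witness (H3) for $j_i$. For unbounded $I\subseteq\delta$ put
\[
B_{\xi,I}=\bigcup_{i\in I}\bigl(b_{i,\xi}^{(i)}\cap[\rho_i,\rho_{i+1})\bigr),\qquad
A_{\eta,I}=\bigcup_{i\in I}\bigl(a_{i,\eta}^{(i)}\cap[\rho_i,\rho_{i+1})\bigr).
\]
By (W2) these sets have size $\kappa$. Let $Y\subseteq\kappa$ be in $W$. By (W4) and $(*)$ there is an admissible sequence $\langle\Acal_i:i<\delta\rangle$ such that, for large $i$, $\Acal_i$ is in $V$ a family of at most $\lambda_i$ subsets of $\lambda_i^{+4}$, and $Y\cap\lambda_i^{+4}$ is a union of some of them. Apply Claim~\ref{cl:transfer} to this one sequence, with $\theta=\kappa$. As $\mu$ and $\nu$ are regular and above $\kappa$, there are $\xi$ and $\eta$ such that, for all $i$, both $b_{i,\xi}$ and $a_{i,\eta}$ are homogeneous for each family of at most $\lambda$ subsets of $\lambda^{+4}$ that lies in $T_i$. So for large $i$, each of $b_{i,\xi}^{(i)}$ and $a_{i,\eta}^{(i)}$ is included in $Y$ or disjoint from $Y$.

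Consequently $Y$ fails to split some $B_{\xi,I}$, and $\rR(\kappa)\le\mu\cdot2^\delta=\mu$. For $\uU(\kappa)$ we sum along a uniform ultrafilter $E$ on $\delta$, as in \cite{GS}. If $\eta<\eta'$, then $a_{i,\eta'}^{(i)}\subseteq a_{i,\eta}^{(i)}$ for large $i$. So the sets $A_{\eta,I}$ with $\eta<\nu$ and $I\in E$ form a filter base. We have just seen that each $Y$ includes or misses one of them. Hence they generate a uniform ultrafilter, and $\uU(\kappa)\le\nu$.

\smallskip
\emph{The lower bound.} We need three kinds of splitting sets.

\begin{claim}\label{cl:split}
In $V$, let $H$ be the hull of a suitable embedding, and let $T\subseteq H$ have size less than $\nu$. There are $y^0,y^1,y^2\in H$ such that $y^0$ splits all members of $T\cap[\lambda]^\kappa$, $y^1$ splits all members of $T\cap[\lambda^+]^{\lambda^+}$, and $y^2$ splits all members of $T$ of size $\lambda^{++}$.
\end{claim}

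Reindex $g$ as a function on $\lambda\times\lambda$, and let $C_\alpha$ be the zero set of its $\alpha$th row. Any $b\in[\lambda]^\kappa$ lies in the extension of $V_0$ by $\kappa$ many rows, so by genericity it is split by all but at most $\kappa$ of the $C_\alpha$.

For $\lambda^+$ we use a classical argument of Sierpi\'nski. Enumerate $[\lambda]^\lambda$ as $\langle I_\zeta:\zeta<\lambda^+\rangle$, choose $w_\beta\subseteq\lambda$ splitting all $I_\zeta$ with $\zeta\le\beta$, and put $C'_\alpha=\{\beta<\lambda^+:\alpha\in w_\beta\}$. Suppose that $\lambda$ many $C'_\alpha$ fail to split some $b\in[\lambda^+]^{\lambda^+}$. Then for some $I\in[\lambda]^\lambda$, either $b\cap C'_\alpha$ is bounded for all $\alpha\in I$, or $b\setminus C'_\alpha$ is bounded for all $\alpha\in I$. So $w_\beta$ does not split $I$ for large $\beta\in b$, a contradiction.

Thus for each of $[\lambda]^\kappa$ and $[\lambda^+]^{\lambda^+}$ there is a $\lambda$-sequence of sets such that every member is split by a tail of the sequence. By elementarity there are such sequences in $H$, and all their terms belong to $H$. As $|T|<\lambda$, late enough terms serve as $y^0$ and $y^1$. For $y^2$, cover $T$ by a member of $H$ of size $\lambda^{++}$. Any $\lambda^{++}$ sets of size $\lambda^{++}$ are split by a single set, and by elementarity we can find one in $H$. This proves the claim.

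Now we check the hypotheses of Lemma~\ref{lem:criterion} in $W$, discarding an initial segment of $\delta$. For (ii) take $\sigma_i=\rho_{i+1}$. Members of $\prod_i\rho_{i+1}$ are admissible. Given fewer than $\nu$ of them, take $T_i$ from Claim~\ref{cl:transfer}. By (H2) there is an ordinal $y_i\in H_i$ above all ordinals in $T_i$, and then $i\mapsto y_i^{(i)}$ eventually dominates the given functions.

For (i), let the $\tau$'s enumerate the cardinals $\rho_i<|\lambda_i|^W<\lambda_i^+$, so that the intervals are
\[
J^0_i=[\rho_i,|\lambda_i|^W),\qquad J_i^1=[|\lambda_i|^W,\lambda_i^+),\qquad J_i^2=[\lambda_i^+,\rho_{i+1}).
\]
Let $B$ be thick. For some $k<3$ there are unboundedly many $i$ with $|B\cap J^k_i|>\min J^k_i$. For these $i$, the set $B\cap J^k_i$ has a subset $x^B_i\in V$ of order type $\rho_i$ if $k=0$, and of order type $\lambda_i^{+k}$ if $k>0$. The first case is (W5). In the second, apply (W4) and $(*)$ to the first $\lambda_i^{+k}$ elements of $B\cap J_i^k$. Put $x_i^B=\emptyset$ for the other $i$. Given fewer than $\nu$ thick sets, apply Claim~\ref{cl:transfer} to these admissible sequences, and in $V$ choose $y_i^0,y_i^1,y_i^2$ for $T_i$ by Claim~\ref{cl:split}. Then
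\[
Y=\bigcup_{i<\delta}\bigcup_{k<3}\bigl((y_i^k)^{(i)}\cap J_i^k\bigr)
\]
splits $x_i^B$ for unboundedly many $i$, and hence splits $B$, for each given $B$. So $\uU(\kappa)\ge\nu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:verygood}]
Here we must also split sets that are not thick. Write $j$, $H$, $U$ for the common embedding, hull and measure. The main step takes place in $V$.

\begin{claim}\label{cl:descent}
Let $n<\omega$, and let $\Fcal$ be a family of fewer than $\mu$ functions from $[\kappa]^n$ to $V_\kappa$. There are sets $Y_s$ for $s\in[\kappa]^n$, and sets $A_f\in U$ of infinite cardinals for $f\in\Fcal$, such that $Y_s$ splits $f(s)$ whenever $|f(s)|\in s$ and all members of $s$ that are $\ge|f(s)|$ belong to $A_f$.
\end{claim}

The case $n=0$ is vacuous. Assume the claim for $n$, and let $\Fcal$ consist of functions on $[\kappa]^{n+1}$. We may assume that $|f(t)|\le\max t$ always. For $s\in[\kappa]^n$ put $f_s=j(f)(s\cup\{\kappa\})$, a member of $H$ of size at most $\kappa$. The union $T$ of all the $f_s$ is a subset of $H$ of size less than $\mu$, so every subset of $T$ belongs to $H$. Fix an injection $e:T\to\mathcal P(\kappa)$, and for $\gamma<\kappa$ put $e_\gamma(x)=e(x)\cap\gamma$.

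First consider the sets $f_s$ of size $\kappa$. As $e_\gamma$ takes fewer than $\kappa$ values, it is constant on some $f_{s,\gamma}\in[f_s]^\kappa$. There are fewer than $\lambda$ sets $f_{s,\gamma}$ in all. Identifying $T$ with a subset of $\lambda$ and using the Cohen sets from the proof of Claim~\ref{cl:split}, we get $C\subseteq T$ that splits all of them.

Next consider the infinite sets $f_s$ of size less than $\kappa$. Let $f_s^*$ be one of $f_s\cap C$ and $f_s\setminus C$ that has the same size as $f_s$. Choose $h_f:\kappa\to\kappa$ such that $e_{h_f(\sup s)}$ is injective on each such $f_s$. By (H1) the supremum of the ordinals $j(h_f)(\kappa)$ belongs to $H$, so there is $h:\kappa\to\kappa$ with $h_f\le h$ modulo $U$ for all $f$. Write $\gamma(s)=h(\sup s)$. Put $f'(s)=e_{\gamma(s)}[f_s^*]$ when $f_s^*$ is defined, and $f'(s)=\emptyset$ otherwise. The induction hypothesis, applied to the functions $f'$, gives sets $Y'_s$ and $A_{f'}$. Define
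\[
z_s=C\mathbin{\triangle}e_{\gamma(s)}^{-1}[Y'_s]\in H .
\]
If $|f_s|=\kappa$, then $z_s$ splits $f_{s,\gamma(s)}$, because $C$ splits that set and $e_{\gamma(s)}$ is constant on it. If $f_s^*$ is defined, $h_f(\sup s)\le h(\sup s)$ and $Y'_s$ splits $f'(s)$, then $z_s$ splits $f_s^*$, because that set is included in or disjoint from $C$ and $e_{\gamma(s)}$ is injective on it. In both cases $z_s$ splits $f_s$.

Let $\sigma\mapsto Y_{s\cup\{\sigma\}}$, for $\sigma$ above $s$, represent $z_s$. For each $f$ and $s$, the following hold for $U$-almost all $\sigma$:
\begin{enumerate}
\item $|f(s\cup\{\sigma\})|=\sigma$ if $|f_s|=\kappa$, and $|f(s\cup\{\sigma\})|=|f_s|<\sigma$ otherwise;
\item if $z_s$ splits $f_s$, then $Y_{s\cup\{\sigma\}}$ splits $f(s\cup\{\sigma\})$.
\end{enumerate}
Let $A_f$ be the diagonal intersection of these sets, intersected with $A_{f'}$ and with $\{\sigma:h_f(\sigma)\le h(\sigma)\}$. Suppose $t=s\cup\{\sigma\}$ has maximum $\sigma$, $\tau=|f(t)|\in t$, and $t\setminus\tau\subseteq A_f$. If $\tau=\sigma$, then $|f_s|=\kappa$. If $\tau\in s$, then $|f_s|=\tau$ and $\sup s\in A_f$, so $|f'(s)|=\tau$ and $Y'_s$ splits $f'(s)$. Either way $z_s$ splits $f_s$, and so $Y_t$ splits $f(t)$. This proves the claim.

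In $W$, let $\Bcal\subseteq[\kappa]^\kappa$ have size less than $\mu$, and fix $B\in\Bcal$. For every $m$ there are infinitely many $n$ with $|B\cap[\rho_n,\rho_{n+1})|>\rho_m$. So for large $m$ we can choose strictly increasing numbers $n_m\ge m$ and sets $x_{n_m}\subseteq B\cap[\rho_{n_m},\rho_{n_m+1})$ in $V$ of order type $\rho_m$. Let the other $x_n$ be empty, and let $F_B$ be given by Claim~\ref{cl:rep} for this sequence. By (W1), all the $F_B$ lie in a family $\mathcal G\in V$ of fewer than $\mu$ such functions.

In $V$, for each $n$ apply Claim~\ref{cl:descent} to the functions
\[
\{\sigma_0<\dots<\sigma_n\}\longmapsto F\bigl((n,u,\vec\sigma\res(u\cap n)),\sigma_n\bigr)\qquad(F\in\mathcal G,\ u\in[\omega]^{<\omega}).
\]
For each $F$, let $A_F\in U$ be the intersection of the countably many resulting measure one sets. In $W$ put
\[
Y=\bigcup_{n<\omega}\bigl(Y_{\{\rho_0,\dots,\rho_n\}}\cap[\rho_n,\rho_{n+1})\bigr).
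\]
Given $B\in\Bcal$, for large $m$ we have $\{\rho_i:i\ge m\}\subseteq A_{F_B}$, and then $Y$ splits $x_{n_m}$. Hence $Y$ splits $B$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prikry}]
We use Prikry forcing with interleaved collapses and guiding generics, after Magidor and Woodin; see \cite{Handbook}. To handle infinite gaps we spare a growing finite set of cardinals at each step, an idea of Shelah \cite{Shelah} also used by Gitik and Magidor \cite{GM}.

\smallskip
\emph{The collapses.} If $\lambda<\kappa^{+\omega_1}$, write the set of regular cardinals in $[\kappa,\lambda]$ as the union of an increasing sequence of finite sets $\Sigma_n$, $n\ge1$, each containing $\kappa$ and $\lambda$. Let $\mathbb C_n$ be the product of the posets $\Col(\theta^+,\theta')^{V_0}$ over the pairs $\theta<\theta'$ of consecutive members of $\Sigma_n$. If $\lambda>\kappa^{+\omega_1}$, let $\mathbb C_n$ be trivial. In $V$, the poset $\mathbb C_n$ has hereditary size at most $\lambda$, is $\kappa$-closed, and is $\kappa^+$-distributive by Easton's lemma. In the first case it leaves only finitely many cardinals in $[\kappa,\lambda]$.

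Take a suitable $j$ whose hull contains $\langle\mathbb C_n:n\ge1\rangle$. Let $U$ be its measure and $M=\mathrm{Ult}(V,U)$. Let $\lambda(\rho)$ and $\mathbb C_n(\rho)$ be the functions representing $\lambda$ and $\mathbb C_n$. Fix a set $S\in U$ of inaccessibles $\rho$ such that $\lambda(\rho)>\rho$ is regular, each $\mathbb C_n(\rho)$ has the above properties with $\rho,\lambda(\rho)$ in place of $\kappa,\lambda$, and $\lambda(\rho)$ is below the next member of $S$. Put
\[
\mathbb Q_0(\omega)=\Col(\omega_1,{<}\kappa),\qquad
\mathbb Q_n(\rho)=\mathbb C_n(\rho)\times\Col(\lambda(\rho)^{+5},{<}\kappa)\quad(n\ge1,\ \rho\in S).
\]
The transitive collapse of the hull fixes $\mathbb C_n$, so $[\mathbb Q_n]_U=\mathbb C_n\times\Col(\lambda^{+5},{<}j_U(\kappa))^M$. By (H4) and the chain condition of the L\'evy collapse, $V$ contains an $M$-generic filter $K$ for the second factor.

Force over $V$ with the full support product $\prod_n\mathbb C_n$ of $V_0$, obtaining $V^*=V[\langle\Gamma_n:n\ge1\rangle]$. By Easton's lemma this adds no $\kappa$-sequences, so $U$ is still a normal measure and there are no new subsets of $V_\kappa$. The filter $K_n=\Gamma_n\times K$ is $M$-generic for $[\mathbb Q_n]_U$. It is $\kappa^+$-directed, since $M$ is closed under $\kappa$-sequences and the poset is $\kappa^+$-distributive in $M$. Together with normality this gives the following.
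\begin{enumerate}[label=(D)]
\item Given $A^t\in U$ and $[F^t_n]_U\in K_n$ for $t\in V_\kappa$ and $n\ge1$, there are $A\in U$ and $[F_n]_U\in K_n$ such that $\sigma\in A^t$ and $F_n(\sigma)\le F_n^t(\sigma)$ whenever $\sigma\in A$ and $t\in V_\sigma$.
\end{enumerate}

\smallskip
\emph{The forcing.} In $V^*$, let $\mathbb P$ consist of the sequences
\[
p=(\rho_0,q_0,\dots,\rho_\ell,q_\ell,A,\langle F_n:n>\ell\rangle)
\]
satisfying the following.
\begin{enumerate}
\item $\rho_0=\omega$, and $\rho_1<\dots<\rho_\ell$ belong to $S$. Also $q_i\in\mathbb Q_i(\rho_i)$, and $q_i\in V_{\rho_{i+1}}$ for $i<\ell$.
\item $A\subseteq S$, $A\in U$, and the \emph{stem} $(\rho_0,q_0,\dots,\rho_\ell,q_\ell)$ belongs to $V_{\min A}$.
\item $F_n$ is a function on $A$ with $[F_n]_U\in K_n$, and $F_n(\sigma)\in\mathbb Q_n(\sigma)\cap V_{\sigma'}$ for $\sigma<\sigma'$ in $A$.
\end{enumerate}
To extend $p$, one may strengthen the $q_i$, append pairs $\rho_n,q_n$ with $\rho_n\in A$ and $q_n\le F_n(\rho_n)$, shrink $A$, and strengthen the $F_n$ pointwise. Conditions with the same stem are compatible.

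Let $G$ be $\mathbb P$-generic over $V^*$. It gives a sequence $\vec\rho$ and filters $G_n$ on $\mathbb B_n=\mathbb Q_n(\rho_n)\cap V_{\rho_{n+1}}$. Our model is
\[
W=V[\vec\rho,\langle G_n:n<\omega\rangle],
\]
which is a generic extension of $V$ by the intermediate model theorem. Density gives (W2). By Mathias's criterion \cite{Mathias}, (W2) implies that $\vec\rho$ is Prikry generic over $V^*$. Write $\mathbb B_{<k}$ and $G_{<k}$ for the products over $n<k$. Below a condition with $\ell=k$, the forcing $\mathbb P$ is the product of a cone of $\mathbb B_{<k}$ and a poset that adds $\vec\rho$. So $G_{<k}$ is generic over $V^*[\vec\rho]$.

Work in $V^*$, with $p$ as above and $k\le\ell$. For $s=\{\sigma_1<\dots<\sigma_m\}\subseteq A$, let $\mathbb T(s)$ be the poset of the tuples $(q_k',\dots,q'_{\ell+m})$ that occur in stems whose ordinals are $\rho_0,\dots,\rho_\ell,\sigma_1,\dots,\sigma_m$. It is $\omega_1$-closed. It is also $\rho_k^+$-distributive, since for $k>0$ it is the product of $\mathbb C_k(\rho_k)$ and a $\lambda(\rho_k)^{+5}$-closed poset. Put
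\[
p(s)=(q_k,\dots,q_\ell,F_{\ell+1}(\sigma_1),\dots,F_{\ell+m}(\sigma_m))\in\mathbb T(s).
\]

\begin{claim}\label{cl:dense}
Suppose $E(s)\subseteq\mathbb T(s)$ is dense open for each $s$. There is $p'\le p$, with the same ordinals as $p$, such that $p'(s)\in E(s)$ for all finite $s\subseteq A^{p'}$.
\end{claim}

Descending $\omega$-sequences of conditions with the same ordinals have lower bounds of the same kind. So it suffices to treat the sets $s$ of one size $m$, which we do by induction. The case $m=0$ is clear. For the step from $m$ to $m+1$, let $n=\ell+m+1$. For $|s|=m$, let $E'(s)$ be the set of $w\in\mathbb T(s)$ for which there is $[F]_U\in K_n$ with $(w,F(\sigma))\in E(s\cup\{\sigma\})$ for almost all $\sigma$. This set is open. To see that it is dense, fix $w$. For almost all $\sigma$, the set
\[
\{q\in\mathbb Q_n(\sigma):(w',q)\in E(s\cup\{\sigma\})\text{ for some }w'\le w\}
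\]
is dense. By genericity some $[F]_U\in K_n$ takes its values in these sets. The witnesses $w'$ lie in $V_\sigma$, so by normality they are constant almost everywhere, and the constant value belongs to $E'(s)$. Apply the induction hypothesis to $E'$ to get $p'$. Then use (D) to strengthen $p'$ by the functions and measure one sets witnessing $p'(s)\in E'(s)$. This proves the claim.

\begin{claim}\label{cl:capture}
For each $k<\omega$, every function $h:\rho_k\to V_\kappa$ in $V^*[G]$ belongs to $V^*[\vec\rho][G_{<k}]$.
\end{claim}

We argue by density below a condition $p$ with $\ell\ge k$. For $\alpha<\rho_k$ and a stem $t$, put $d(\alpha,t)=x$ if some condition with stem $t$ forces $\dot h(\alpha)=\check x$, and choose one such condition $p_{\alpha,t}$. By (D), we may assume that an extension of $p$ extends $p_{\alpha,t}$ whenever $t$ is at least as long as the stem of $p$ and the stem of the extension begins with a coordinatewise strengthening of $t$.

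For $r\in\mathbb B_{<k}$ and $w\in\mathbb T(s)$, write $t(r,s,w)$ for the stem that they form. Let $E(s)$ be the set of $w$ such that, for all $\alpha<\rho_k$ and $r\in\mathbb B_{<k}$, either $d(\alpha,t(r,s,w))$ is defined or $d(\alpha,t(r,s,w'))$ is undefined for all $w'\le w$. As $|\mathbb B_{<k}|\le\rho_k$, this set is dense open. Take $p'$ from Claim~\ref{cl:dense} and suppose $p'\in G$. Then $h(\alpha)=x$ if and only if
\[
d(\alpha,t(r,s,p'(s)))=x\quad\text{for some }r\in G_{<k}\text{ and some }s=\{\rho_{\ell+1},\dots,\rho_n\},\ n\ge\ell.
\]
Indeed, whenever such a value is defined, the corresponding $p_{\alpha,t}$ is weaker than a member of $G$, so the value is $h(\alpha)$. Some such value is defined because an extension of $p'$ in $G$ decides $\dot h(\alpha)$ and $p'(s)\in E(s)$. This proves the claim.

Prikry forcing adds no bounded subsets of $\kappa$, and a nice $\mathbb B_{<k}$-name for a subset of $\rho_k$ is coded by such a set. So Claim~\ref{cl:capture} gives
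\begin{equation}\label{eq:bounded}
\mathcal P(\rho_k)^W\subseteq V[G_{<k}].
\end{equation}

\smallskip
\emph{Verification below $\kappa$.} For $k\ge1$ the poset $\mathbb B_{<k}$ is $\rho_k$-c.c.\ and has size $\rho_k$. By \eqref{eq:bounded}, in $W$ the cardinals $\rho_k$ are regular, the $\rho_k^+$ are preserved, and $\kappa$ is strong limit. By \eqref{eq:bounded} and Easton's lemma, a function $\lambda_n^{+4}\to\rho_{n+1}$ lies in the extension by $\mathbb B_{<n}\times\mathbb C_n(\rho_n)$, which has size at most $\lambda_n$. This gives (W4). If $\lambda<\kappa^{+\omega_1}$, only finitely many cardinals survive in each $[\rho_n,\rho_{n+1})$, so $\kappa=\aleph_\omega$.

Let $B\in W$ be a bounded subset of $\kappa$ of size greater than $\rho_m$. For some $n$ it lies in $V'[G_{<m}]$, where $V'=V[G_m\times\dots\times G_n]$. By $(*)$ it has a subset in $V'$ of order type $\rho_m$. This subset belongs to $V$, as $\mathbb B_m\times\dots\times\mathbb B_n$ is $\rho_m^+$-distributive. So the strong form of (W5) holds.

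By Claim~\ref{cl:capture} with $k=0$, every $\omega$-sequence $\vec x\in W$ from $V_\kappa$ lies in the Prikry extension $V^*[\vec\rho]$. Let $d(n,s)$ be the value in $V_\kappa$, if any, that some Prikry condition with stem $s$ forces for $x_n$. Then $d\subseteq V_\kappa$, so $d\in V$, and (W3) follows. There are only $\lambda$ such functions $d$, so $2^\kappa=\kappa^\omega\le\lambda$ in $W$. Equality holds once we know that $\lambda$ is preserved, which follows from the covering property.

\smallskip
\emph{Covering.} Cardinals above $\kappa$ may be collapsed in $V^*$, and this is the reason for passing to $W$. Put $V^*_m=V[\langle\Gamma_n:n>m\rangle]$, and take $p\in G$ with $\ell\ge m$. The cone of $\mathbb P$ below $p$ refers only to the $K_n$ with $n>m$. So it belongs to $V_m^*$, where it is $\kappa^+$-c.c.\ because there are only $\kappa$ stems. Hence for every $m$, the model $W$ is included in a $\kappa^+$-c.c.\ extension of $V_m^*$.

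Let $\theta\ge\kappa$ be a cardinal of $V$, and let $h:\theta\to V$ be in $W$. Suppose first that $\theta$ is regular, or $\theta\ge\lambda$, or the $\mathbb C_n$ are trivial. Then for some $m$ the poset $\prod_{n>m}\mathbb C_n$ factors in $V_0$ as $\mathbb R^-\times\mathbb R^+$, with $|\mathbb R^-|\le\theta$ and $\mathbb R^+$ being $\theta^+$-closed. In the last two cases $\mathbb R^+$ is trivial, and otherwise we take $m$ with $\theta\in\Sigma_m$. The range of $h$ is covered by the range of a function $\theta\to V$ in $V_m^*$. By Easton's lemma, applied in $V_0$ to $\mathbb A\times\mathbb R^-$ and $\mathbb R^+$, this function lies in the extension of $V$ by $\mathbb R^-$. So its range is covered by a set of size $\theta$ in $V$.

In the remaining case $\kappa<\theta<\kappa^{+\omega_1}$, and $\theta$ is the supremum of an $\omega$-sequence of regular cardinals $\theta_n\ge\kappa$. Cover each $h[\theta_n]$ by a set $c_n$ of size $\theta_n$ in $V$, and cover $\{c_n:n<\omega\}$ by a family of size $\kappa$ in $V$. The union of the members of this family that have size at most $\theta$ covers the range of $h$. This completes (W1).
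\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:magidor}]
Using Lemma~\ref{lem:hull}, recursively choose suitable embeddings $j_i$ for $i<\delta$ with $\langle U_l:l<i\rangle\in H_i$. This sequence has hereditary size at most $\lambda$, so it is fixed by the transitive collapse of $H_i$ and belongs to $\mathrm{Ult}(V,U_i)$. Thus the $U_i$ increase in the Mitchell order. Let $W$ be the extension by the associated Magidor forcing, with generic sequence $\vec\rho$ and $\rho_0>\delta$.

We recall the basic properties of this forcing from \cite{Magidor}. A condition consists of a finite part of $\vec\rho$, its stem, and a measure one set for each other coordinate. Conditions with the same stem are compatible, so the forcing is $\kappa^+$-c.c. It has size $2^\kappa$, preserves cardinals, and adds no bounded subsets of $\rho_0$. The coordinates below $i$ give a generic filter for a Magidor forcing $\mathbb M_i$ of size at most $2^{\rho_i}$, defined from a Mitchell increasing $i$-sequence of normal measures on $\rho_i$. Every subset of $\rho_{i+1}$ in $W$ lies in the extension by $\mathbb M_i$.

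These facts give (W1), and (W2) holds by density. For (W3), let $d(i,s)$ be the value forced for $x_i$ by a condition with stem $s$, if there is one. By (W2), $V\models2^{\rho_i}=\lambda_i$ for large $i$, and (W4) follows.

For (W5) we argue as Gitik \cite{density} did for Prikry forcing. Galvin's theorem \cite{BHM} states that if $\rho^{<\rho}=\rho$ is uncountable, then among any $\rho^+$ members of a normal filter on $\rho$, repetitions allowed, there are $\rho$ many whose intersection is in the filter. Let $\rho=\rho_i$, and suppose $p\in\mathbb M_i$ forces that $\dot B\subseteq\lambda_i$ has size greater than $\rho$. Choose distinct ordinals $\alpha_\zeta$ and conditions $p_\zeta\le p$ forcing $\alpha_\zeta\in\dot B$, for $\zeta<\rho^+$. We may assume that the $p_\zeta$ agree up to the last coordinate of their stems, as that part lies in $V_\rho$. If no coordinates remain, the $p_\zeta$ are equal. Otherwise the remaining coordinates carry fewer than $\rho$ distinct normal measures on $\rho$, and these concentrate on pairwise disjoint sets. Shrink the measure one sets of each $p_\zeta$ into these disjoint sets, and take their union. Galvin's theorem, applied to these unions and the intersection of the measures, shows that $\rho$ many $p_\zeta$ have a common extension. In either case, some extension of $p$ forces $\dot B$ to include a set in $V$ of order type $\rho$.
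\end{proof}

\noindent\textbf{AI disclosure:} the results and the text of this paper were produced by an AI system.

\begin{thebibliography}{99}

\bibitem{BHM} J. E. Baumgartner, A. Hajnal and A. M\'at\'e, \emph{Weak saturation properties of ideals}, in: Infinite and Finite Sets, Vol.~I, Colloq. Math. Soc. J\'anos Bolyai 10, North-Holland, 1975, 137--158.

\bibitem{BJ} T. Benhamou and S. Jirattikansakul, \emph{A small ultrafilter number at every singular cardinal}, arXiv:2302.07311.

\bibitem{CM} J. Cummings and C. Morgan, \emph{Ultrafilters on singular cardinals of uncountable cofinality}, arXiv:1907.11765.

\bibitem{GGS} S. Garti, M. Gitik and S. Shelah, \emph{Cardinal characteristics at $\aleph_\omega$}, Acta Math. Hungar. 160 (2020), 320--336. Numbering as in arXiv:1812.05291.

\bibitem{GMS} S. Garti, M. Magidor and S. Shelah, \emph{On the spectrum of characters of ultrafilters}, Notre Dame J. Form. Log. 59 (2018), 371--379.

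\bibitem{GS} S. Garti and S. Shelah, \emph{The ultrafilter number for singular cardinals}, Acta Math. Hungar. 137 (2012), 296--301.

\bibitem{Handbook} M. Gitik, \emph{Prikry-type forcings}, in: Handbook of Set Theory, Springer, 2010, 1351--1447.

\bibitem{density} M. Gitik, \emph{On density of old sets in Prikry type extensions}, Proc. Amer. Math. Soc. 145 (2017), 881--887.

\bibitem{Gitik} M. Gitik, work of 2019 on the characters of strongly uniform ultrafilters, as reported in \cite{Wu}.

\bibitem{GM} M. Gitik and M. Magidor, \emph{The singular cardinal hypothesis revisited}, in: Set Theory of the Continuum, MSRI Publ. 26, Springer, 1992, 243--279.

\bibitem{GSh} M. Gitik and A. Sharon, \emph{On SCH and the approachability property}, Proc. Amer. Math. Soc. 136 (2008), 311--320.

\bibitem{Laver} R. Laver, \emph{Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing}, Israel J. Math. 29 (1978), 385--388.

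\bibitem{Magidor} M. Magidor, \emph{Changing cofinality of cardinals}, Fund. Math. 99 (1978), 61--71.

\bibitem{Mathias} A. R. D. Mathias, \emph{On sequences generic in the sense of Prikry}, J. Austral. Math. Soc. 15 (1973), 409--414.

\bibitem{Shelah} S. Shelah, \emph{The singular cardinals problem: independence results}, in: Surveys in Set Theory, London Math. Soc. Lecture Note Ser. 87, Cambridge Univ. Press, 1983, 116--134.

\bibitem{Usuba} T. Usuba, \emph{Monotonicity of the ultrafilter number function}, arXiv:2501.14988.

\bibitem{Wu} F. Wu, \emph{A large ultrafilter number at $\aleph_\omega$}, arXiv:2611.17643.

\end{thebibliography}

\end{document}
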